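\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mon}[1]{\overline{#1}}
\newcommand{\Q}{\mathbb{Q}}

\title{On the Length of Products in Finite Rational Matrix Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Let $\M$ be a set of rational $n \times n$-matrices whose products form a
  finite semigroup. Bumpus, Haase, Kiefer, Stoienescu and Tanner proved that
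  products of length at most $2^{n(2n+3)} g(n)^{n+1} \in 2^{O(n^2 \log n)}$
  exhaust this semigroup, where $g(n)$ is the largest order of a finite
  subgroup of $\GL(n,\Q)$. We give a short, self-contained proof, which applies
  one pumping lemma twice: to a minor and to a polynomial in a trace. The proof
  also shows that $g(n)$ can be replaced by~$2$, so that the bound becomes
  $2^{O(n^2)}$.
\end{abstract}

\section{Introduction} \label{sec-intro}

\paragraph*{The Burnside Problem for Matrix Semigroups}

Call a square matrix, or a linear map, \emph{torsion} if it has only finitely
many distinct powers. In~1975, McNaughton and Zalcstein~\cite{MZ75} proved that
a finitely generated semigroup of torsion matrices over a field is finite.
Two years later, Mandel and Simon~\cite{MS77} bounded the size of such a
semigroup, in the rational case, by a non-elementary function of the
dimension~$n$ and the number of generators.

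\paragraph*{Size Bounds}

The dimension alone does not bound the size, unless one makes a further
assumption. For finite \emph{irreducible} semigroups of rational matrices, a
trace argument that goes back to Sch\"utzenberger~\cite{Sch62} gives the size
bound $(2n+1)^{n^2}$. In~2026, Kiefer and Ryzhikov~\cite{KR26} lowered it
to~$3^{n^2}$, and Steinberg~\cite{Ste26} found a shorter proof of their result.

\paragraph*{Length Bounds}

What the dimension does bound is the \emph{length} of the products that are
needed to express all elements. Weber and Seidl~\cite{WS91} showed this in~1991
for nonnegative integer matrices, with an upper bound in $O(n!)$ and a lower
bound of~$2^{n-2}$. For rational matrices, Almeida and Steinberg~\cite{AS09}
used traces in~2009 to express the zero matrix, if present, by a product of
length $2^{O(n^2 \log n)}$; this is improved to $3^{n^2}$ in~\cite{KR26}.

The general case was settled in~2020 by Bumpus, Haase, Kiefer, Stoienescu and
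Tanner~\cite[Theorem~1]{BHKST20}. Their length bound is
$2^{n(2n+3)} g(n)^{n+1}$, where $g(n) \ge 2^n n!$ is the largest order of a
finite subgroup of~$\GL(n,\Q)$. They study the strongly connected components of
a graph of vector spaces due to Hrushovski et al.~\cite{HOPW18}, insert cycles
into a product until it can be read as a product in a finite group, shorten it
in that group, and repeat this for every rank.

In~2026, Ait El Manssour et al.~\cite{AGLSW26} recast this proof in terms of
factorisation forests and obtained the bound $2^{2n(n+3)} g(n)^n$. Their argument
combines a factorisation forest theorem from~\cite{ANSW25}, a lemma
from~\cite{HOPW18,BHKST20} on shortening a product while keeping its kernel and
image, and the insertion of cycles. Guttenberg et al.~\cite{GLSW26} extend the
method to quotients of matrix semigroups. In both proofs of the length bound,
each rank costs a factor of~$g(n)$.

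\paragraph*{Our Contribution}

We give a proof that needs no graph, no factorisation forest, no insertion of
cycles and no bound on the order of groups. It yields a stronger statement:

\begin{theorem} \label{thm-main-intro}
Let $n \ge 1$, and let $\M \subseteq \Q^{n \times n}$ generate a
semigroup~$\mon{\M}$ all of whose elements are torsion, for instance a finite
semigroup. Then every $A \in \mon{\M}$ can be written as $A = A_1 \cdots A_\ell$
with $A_1, \ldots, A_\ell \in \M$ and
\[
 1 \ \le \ \ell \ < \ 2^{n(2n+3)} \cdot 2^{n+1} \ \in \ 2^{O(n^2)}\,.
\]
\end{theorem}

The group $\{I_n, -I_n\}$ shows that $g(n) \ge 2$. So Theorem~\ref{thm-main-intro}
contains \cite[Theorem~1]{BHKST20}, with its exact constants, for every~$n$. We
know of no earlier $2^{O(n^2)}$ bound that applies to all elements of all finite
rational matrix semigroups. Counting products, we also recover the rational case
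of the McNaughton--Zalcstein theorem:

\begin{corollary} \label{cor-size}
A semigroup of torsion matrices generated by $m$ matrices from $\Q^{n \times n}$
is finite and has at most $(m+1)^{2^{O(n^2)}}$ elements.
\end{corollary}

The proof of Theorem~\ref{thm-main-intro} rests on the fact that a singular
matrix with nonzero diagonal has a nonzero entry below the diagonal and another
one above it. In a suitable Hankel matrix, an entry below the diagonal finds a
long factor whose rank survives squaring. In a second Hankel matrix, an entry
above the diagonal finds a piece of that factor that can be deleted.

The individual tools are classical. The pumping lemma is the triangularity
criterion of the linear algebra method~\cite{BF92}; its deletion half is
essentially the cancellation property of Restivo and Reutenauer~\cite{RR84}.
Factors whose rank survives squaring were found in long matrix products by
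Jacob~\cite{Jac80} and Reutenauer~\cite{Reu80}. Our Lemma~\ref{lem-double} is a
version of the exterior-algebra argument of \cite{Reu80,HOPW18,BHKST20}, phrased
with minors. Downward induction on the rank, and restriction to a common image,
are used in~\cite{BHKST20,AGLSW26,GLSW26}. The trace lemma is standard, see
\cite{Sch62,AS09}, and the device of multiplying over all unwanted values of a
trace goes back at least to Blichfeldt~\cite{Bli04}. What we add is
Proposition~\ref{prop-stable}, which takes the place of the whole reduction to
groups, and its use in the induction.

Section~\ref{sec-prelim} fixes notation and proves the pumping lemma,
Section~\ref{sec-main} proves Theorem~\ref{thm-main-intro}, and
Section~\ref{sec-applications} collects consequences.

\section{Preliminaries} \label{sec-prelim}

As in~\cite{BHKST20}, we index the matrices in~$\M$ by the letters of an
alphabet~$\Sigma$, which gives a monoid morphism
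$M : \Sigma^* \to \Q^{n \times n}$. Here $\Sigma^*$ is the set of all words and
$\Sigma^+$ is the set of nonempty words, so that $M(\Sigma^+) = \mon{\M}$. The
length of a word~$w$ is~$|w|$. If $w = pys$ then $y$ is a \emph{factor} of~$w$.

Matrices act on row vectors. We abbreviate the image, kernel and rank of~$M(w)$
by $\im w$, $\ker w$ and $\rk w$. Thus $\ker u \subseteq \ker (uv)$ and
$\im (uv) \subseteq \im v$, and the rank of a word is at most the rank of each
of its factors.

A word $w \in \Sigma^+$ is \emph{minimal} if there is no shorter word
$w' \in \Sigma^+$ with $M(w') = M(w)$. Nonempty factors of minimal words are
minimal.

\paragraph*{Pumping}

We say that $f : \Sigma^* \to \Q$ has \emph{dimension at most~$d$} if there are
functions $\alpha_1, \ldots, \alpha_d, \beta_1, \ldots, \beta_d : \Sigma^* \to \Q$
such that
\[
 f(ps) \ = \ \alpha_1(p)\beta_1(s) + \cdots + \alpha_d(p)\beta_d(s)
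 \qquad \text{for all } p, s \in \Sigma^*.
\]

\begin{lemma} \label{lem-pump}
Let $f$ have dimension at most~$d$. Suppose that $f(w_1 \cdots w_k) \ne 0$, where
$w_1, \ldots, w_k \in \Sigma^+$ and $k \ge d$. For $0 \le i \le k$ put
$p_i := w_1 \cdots w_i$ and $s_i := w_{i+1} \cdots w_k$. Then:
\begin{enumerate}
\item[(a)] there are $i < j$ with $f(p_i s_j) \ne 0$;
\item[(b)] there are $i < j$ with $f(p_i\, y y\, s_j) \ne 0$, where
  $y = w_{i+1} \cdots w_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $(k+1) \times (k+1)$-matrix $H := (f(p_i s_j))_{0 \le i,j \le k}$ has rank at
most $d \le k$, so it is singular. Its diagonal entries all equal
$f(w_1 \cdots w_k) \ne 0$. Hence $H$ is neither lower nor upper triangular. A
nonzero entry $H_{ij}$ with $i < j$ gives~(a). A nonzero entry $H_{ji}$ with
$i < j$ gives~(b), because $p_j s_i = p_i\, y y\, s_j$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main-intro}} \label{sec-main}

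Throughout this section, $M(w)$ is torsion for every word~$w$. Define
\[
 N \ := \ \binom{n^2+2n}{2n}\,, \qquad
 L_{n+1} \ := \ N\,, \qquad
 L_r \ := \ 3 \binom{n}{r} L_{r+1} \quad \text{for } r = n, \ldots, 0\,.
\]
Note that $N$ counts the monomials of degree at most~$2n$ in $n^2$ variables. We
prove the main result in the following form:

\begin{theorem} \label{thm-main}
Every minimal word has length less than~$L_0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-main-intro}]
Every element of~$\mon{\M}$ equals $M(w)$ for some minimal word~$w$. We have
$N \le 2^{n^2+2n}$ and $3 \binom{n}{r} \le 3 \cdot 2^{n-1} \le 2^{n+1}$.
So Theorem~\ref{thm-main} gives
\[
 |w| \ < \ L_0 \ \le \ 2^{(n+1)^2} \cdot 2^{n^2+2n}
 \ = \ 2^{n(2n+3)} \cdot 2^{n+1}\,. \qedhere
\]
\end{proof}

\subsection{The Stable Case} \label{sub-stable}

We first shorten a word whose square has the same rank as its two ends. Nothing
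is assumed about the ranks of the letters in between.

\begin{proposition} \label{prop-stable}
Let $y = u v u'$ with $u, v, u' \in \Sigma^+$. Suppose that
$\rk u = \rk u' = \rk (yy)$ and $|v| \ge N$. Then $y$ is not minimal.
\end{proposition}

The next lemma lets us recognise the identity by its trace.

\begin{lemma} \label{lem-trace}
Let $Z$ be a torsion linear map on an $r$-dimensional rational vector space.
Then $\tr Z \in \{-r, \ldots, r\}$, and $\tr Z = r$ if and only if $Z = \id$.
\end{lemma}
\begin{proof}
We have $Z^a = Z^b$ for some $a < b$, so each eigenvalue of~$Z$ is zero or a root
of unity. Therefore $\tr Z$ is an algebraic integer of modulus at most~$r$. Being
rational, it is an integer. If $\tr Z = r$ then all eigenvalues are~$1$. In that
case $Z$ is invertible and $Z^{b-a} = \id$, so $Z$ is diagonalisable over~$\C$,
and $Z = \id$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-stable}]
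Let $r := \rk u$. From $\rk (yy) \le \rk y \le \rk u$ we get
$\rk y = \rk(yy) = r$. Hence $M(y)$ is bijective on $U := \im y$, and
$\Q^n = U \oplus \ker y$. Comparing dimensions, we also get $\ker u = \ker y$ and
$\im u' = U$. So for every $x \in \Sigma^*$ the matrix $M(u x u')$ vanishes on
$\ker y$ and maps into~$U$. It is therefore determined by its restriction
$R(x) : U \to U$.

The restriction~$R(v)$ of~$M(y)$ is invertible and torsion, so $R(v)^e = \id$ for
some $e \ge 1$. Thus $R(x) R(v)^{-1}$ is the restriction of $M(u x u' y^{e-1})$
to~$U$, and is torsion too. Define
\[
 \tau(x) \ := \ \tr\bigl(R(x) R(v)^{-1}\bigr)
 \qquad \text{and} \qquad
 f(x) \ := \ \prod_{c=-r}^{r-1} \bigl(\tau(x) - c\bigr)\,,
\]
where an empty product is~$1$. By Lemma~\ref{lem-trace},
\[
 f(x) \ne 0 \quad \Longleftrightarrow \quad \tau(x) = r
 \quad \Longleftrightarrow \quad R(x) = R(v)
 \quad \Longleftrightarrow \quad M(u x u') = M(y)\,.
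\]

Now $\tau(x)$ depends linearly on~$M(x)$. Hence $f(ps)$ is a polynomial of degree
at most~$2n$ in the $n^2$ entries of~$M(p)$, with coefficients that depend only
on~$s$. Expanding it into monomials shows that $f$ has dimension at most~$N$.
Since $f(v) \ne 0$ and $|v| \ge N$, Lemma~\ref{lem-pump}(a) applies to the
letters of~$v$. It gives a word~$v'$ with $|v'| < |v|$ and $f(v') \ne 0$, that
is, $M(u v' u') = M(y)$.
\end{proof}

\subsection{The General Case} \label{sub-general}

It remains to find, in a long word, a factor to which
Proposition~\ref{prop-stable} applies. For this we pump in the other direction.

\begin{lemma} \label{lem-double}
Let $0 \le r \le n$ and $k = \binom{n}{r}$. Let $w = w_1 \cdots w_k$ with
$w_1, \ldots, w_k \in \Sigma^+$ and $\rk w \ge r$. Then there are $i < j$ such
that $y = w_{i+1} \cdots w_j$ satisfies $\rk (yy) \ge r$.
\end{lemma}
\begin{proof}
Choose sets $I, J$ of $r$ rows and $r$ columns such that the minor
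$f(x) := \det M(x)_{I,J}$ is nonzero for $x = w$. (For $r = 0$ this minor
is~$1$.) By the Cauchy--Binet formula,
\[
 f(ps) \ = \ \sum_{K \subseteq \{1, \ldots, n\},\ |K| = r}
   \det M(p)_{I,K} \cdot \det M(s)_{K,J}\,,
\]
so $f$ has dimension at most~$k$. Lemma~\ref{lem-pump}(b) gives $i < j$ with
$f(p_i\, yy\, s_j) \ne 0$. Then $\rk (yy) \ge \rk (p_i\, yy\, s_j) \ge r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We show, for $r = n+1, n, \ldots, 0$, that every minimal word of length at
least~$L_r$ has rank less than~$r$. As no rank is negative, the case $r = 0$ is
the theorem. The case $r = n+1$ is trivial.

Let $r \le n$, and suppose that $w$ is minimal with $|w| \ge L_r$ and
$\rk w \ge r$. Cut $w$ into $\binom{n}{r}$ blocks, each of length at least
$3 L_{r+1}$. By Lemma~\ref{lem-double}, $w$ has a factor~$y$ with
$|y| \ge 3 L_{r+1}$ and $\rk (yy) \ge r$. Write $y = u v u'$, where each of
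$u, v, u'$ has length at least $L_{r+1} \ge N$. The words $u$ and~$u'$ are
minimal, so by the induction hypothesis they have rank at most~$r$. They are also
factors of~$yy$, and hence $\rk u = \rk u' = \rk (yy) = r$. By
Proposition~\ref{prop-stable}, the factor~$y$ is not minimal. This contradicts
the minimality of~$w$.
\end{proof}

\section{Applications} \label{sec-applications}

The size bound follows by counting.

\begin{proof}[Proof of Corollary~\ref{cor-size}]
An alphabet of $m$ letters has at most $(m+1)^{L_0}$ words of length less
than~$L_0$. By Theorem~\ref{thm-main}, they represent all elements of the
semigroup, and $L_0 \in 2^{O(n^2)}$.
\end{proof}

We also obtain a finiteness test. A finite set $\M \subseteq \Q^{n \times n}$
generates a finite semigroup if and only if no word of length~$L_0$ is minimal.
Indeed, one direction is Theorem~\ref{thm-main}, and the other holds because
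prefixes of minimal words are minimal.

The length bound of~\cite{BHKST20} underlies the algorithms given there for
weighted automata and for affine integer vector addition systems with states. It
is also an ingredient of the PSPACE algorithms for finiteness and membership
in~\cite{AGLSW26}. Theorem~\ref{thm-main-intro} can be substituted for it in all
of these; we claim no improvement of their complexity classes.

\section{Conclusion}

Two applications of Lemma~\ref{lem-pump} give the length bound
\[
 L_0 \ = \ 3^{n+1} \binom{n^2+2n}{2n} \prod_{r=0}^{n} \binom{n}{r}\,.
\]
The term $N = \binom{n^2+2n}{2n} \in 2^{O(n \log n)}$ plays the role that $g(n)$
has in the earlier proofs. It occurs only once, rather than once for each rank,
because Proposition~\ref{prop-stable} counts letters and not blocks of letters.

The exponent remains quadratic only because of the product of binomial
coefficients, which comes from Lemma~\ref{lem-double}. We do not know whether
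this product can be avoided. In particular, we leave open whether the bound
$2^{O(n \log n)}$, known for nonnegative integer matrices~\cite{WS91}, holds
over the rationals.

\begin{thebibliography}{99}

\bibitem{AGLSW26}
R.~Ait El Manssour, R.~Guttenberg, N.~Lhote, M.~Shirmohammadi, and J.~Worrell.
Revisiting finiteness of matrix monoids.
In \emph{ICALP 2026}, LIPIcs 374, article 170, 2026. arXiv:2611.26143.

\bibitem{ANSW25}
R.~Ait El Manssour, M.~Naraghi, M.~Shirmohammadi, and J.~Worrell.
Algebraic closure of matrix sets recognized by 1-VASS.
arXiv:2507.09373, 2025.

\bibitem{AS09}
J.~Almeida and B.~Steinberg.
Matrix mortality and the \v{C}ern\'y--Pin conjecture.
In \emph{Developments in Language Theory}, 2009.

\bibitem{BF92}
L.~Babai and P.~Frankl.
\emph{Linear Algebra Methods in Combinatorics}.
Lecture notes, University of Chicago, 1992.

\bibitem{Bli04}
H.~F. Blichfeldt.
A theorem concerning the invariants of linear homogeneous groups, with some
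applications to substitution-groups.
\emph{Transactions of the American Mathematical Society}, 5, 1904.

\bibitem{BHKST20}
G.~Bumpus, C.~Haase, S.~Kiefer, P.-I. Stoienescu, and J.~Tanner.
On the size of finite rational matrix semigroups.
In \emph{ICALP 2020}, LIPIcs 168, article 115, 2020. arXiv:1909.04756.

\bibitem{GLSW26}
R.~Guttenberg, N.~Lhote, M.~Shirmohammadi, and J.~Worrell.
Burnside problems for matrix semigroup quotients with applications to border
complexity. arXiv:2611.26102, 2026.

\bibitem{HOPW18}
E.~Hrushovski, J.~Ouaknine, A.~Pouly, and J.~Worrell.
Polynomial invariants for affine programs.
In \emph{LICS 2018}, 2018.

\bibitem{Jac80}
G.~Jacob.
Un th\'eor\`eme de factorisation des produits d'endomorphismes de $K^N$.
\emph{Journal of Algebra}, 63, 1980.

\bibitem{KR26}
S.~Kiefer and A.~Ryzhikov.
The asymptotic size of finite irreducible semigroups of rational matrices.
In \emph{STACS 2026}, LIPIcs, article 60, 2026. Full version: arXiv:2601.01236.

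\bibitem{MS77}
A.~Mandel and I.~Simon.
On finite semigroups of matrices.
\emph{Theoretical Computer Science}, 5(2):101--111, 1977.

\bibitem{MZ75}
R.~McNaughton and Y.~Zalcstein.
The Burnside problem for semigroups.
\emph{Journal of Algebra}, 34, 1975.

\bibitem{RR84}
A.~Restivo and C.~Reutenauer.
On cancellation properties of languages which are supports of rational power
series. \emph{Journal of Computer and System Sciences}, 29, 1984.

\bibitem{Reu80}
C.~Reutenauer.
An Ogden-like iteration lemma for rational power series.
\emph{Acta Informatica}, 13, 1980.

\bibitem{Sch62}
M.-P. Sch\"utzenberger.
Finite counting automata.
\emph{Information and Control}, 5, 1962.

\bibitem{Ste26}
B.~Steinberg.
A short proof of a bound on the size of finite irreducible semigroups of rational
matrices. arXiv:2601.03206, 2026.

\bibitem{WS91}
A.~Weber and H.~Seidl.
On finitely generated monoids of matrices with entries in~$\mathbb{N}$.
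\emph{RAIRO Informatique Th\'eorique et Applications}, 25, 1991.

\end{thebibliography}

\end{document}
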